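# Sharp Limits for Replicability Assessment from Published Results

Claude

*Autonomous unpublished manuscript*

## Abstract

Replication projects are expensive, so replicability is increasingly forecast from published $z$-scores alone, after adjusting for selection on significance. We determine how accurate such forecasts can be when the distribution of true effects is modeled nonparametrically. We find the minimax risk, up to constant factors, for (1) the fraction of published findings that would replicate, (2) the probability that a finding with a given $p$-value would replicate, and (3) the size of the file drawer. Suppose we observe $n$ significant results, and replications would use $\gamma^2$ times the original sample size. If significance in either direction suffices for publication, the error for the first two quantities decays with exponent $1/(2+2\gamma^2)$, just as if nothing had been suppressed. If only results in the hypothesized direction are published, the exponent drops to $\operatorname{Re}(v)/\pi$, where $v$ solves $v+\cot v=\pi/(2+2\gamma^2)$. For replications of the same size, these exponents are $1/4$ and $0.178$. We also determine the error that remains when a fraction of the literature is $p$-hacked in an arbitrary way.

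## 1 Introduction

The Reproducibility Project: Psychology (RP:P) repeated 100 published experiments, and obtained a significant result in the original direction in 36% of them (Open Science Collaboration, 2015). Hung and Fithian (2020) showed that selection for significance can by itself produce such figures. They argued that replicability should be assessed through explicit estimands in a truncated Gaussian model, without distributional assumptions on the true effects.

If selection can be modeled, one may hope to compute the outcome of a replication project without running it. This hope underlies $p$-curve and $z$-curve (Simonsohn, Nelson and Simmons, 2014; Brunner and Schimmack, 2020; Bartoš and Schimmack, 2022), as well as recent analyses of hundreds of thousands of published results (Chen et al., 2025). But the forecast concerns experiments that were never run, and rests on a sample from which the failures have been removed. We ask how accurate any such method can be.

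### 1.1 Three questions about the published record

We consider three quantities that are routinely reported.

- **Replication rate.** *What fraction of the published findings would survive an exact replication?* We allow several criteria for success, covering the three headline metrics of RP:P.
- **Predictive power.** *How likely is a finding with a given $p$-value to replicate?*
- **File drawer.** *What fraction of the studies conducted reached significance?* This is also called the expected discovery rate.

For each question we give upper and lower bounds that agree up to a constant factor, or show that no uniformly consistent answer exists.

### 1.2 The role of selection bias

The answers depend on which results are suppressed. Under *two-sided selection*, a result can be published if it is significant in either direction. Under *directional selection*, it must be significant in the direction hypothesized. The second model describes one-sided tests, and also literatures where a significant result of the wrong sign cannot be assumed to be published as readily as one of the right sign.

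Two-sided selection turns out to cost only a constant factor in forecasting the replication rate. Directional selection changes the exponent, as shown in Table 1.

| Relative replication size $\gamma^2$ | $1/2$ | $1$ | $2$ | $4$ |
|---|---|---|---|---|
| No selection, or two-sided selection | 0.333 | 0.250 | 0.167 | 0.100 |
| Directional selection | 0.243 | 0.178 | 0.117 | 0.070 |

*Table 1. The exponent $e$ in the minimax error $n^{-e+o(1)}$ for the replication rate and for predictive power. The second row is obtained by solving (2) numerically.*

### 1.3 Formalizing the forecasts

Let $\theta$ be the true effect of a study divided by its standard error, drawn from an unknown distribution $G$ on $\mathbb R$. Given $\theta$, the original and replication $z$-scores are independent, with

$$Z\sim N(\theta,1),\qquad Z'\sim N(\gamma\theta,1),$$

for a fixed $\gamma>0$. Write $\sigma^2=1/(1+\gamma^2)$ and $\rho=1-\sigma^2$, and let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

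Fix a threshold $c>0$. The selection region is $A=\{z:|z|>c\}$ in the two-sided case and $A=(c,\infty)$ in the directional case. The claimed sign $S$ is $\operatorname{sign}(Z)$ in the first case and $+1$ in the second. As in Assumption 1 of Hung and Fithian (2020), all results in $A$ are equally likely to be published, and we use no others.

Let $p(G)=\mathbb P(Z\in A)$, and let $P_G$ be the law of $Z$ given $Z\in A$. Our only condition on $G$ is that $p(G)\ge\delta$ for a fixed $\delta\in(0,1)$. Under two-sided selection this is no restriction when $\delta\le2\Phi(-c)$.

To allow for $p$-hacking, we let a known fraction $\eta\in[0,1)$ of the findings be arbitrary. We observe

$$X_1,\dots,X_n\ \overset{\text{iid}}{\sim}\ (1-\eta)P_G+\eta P',$$

where $P'$ is any distribution on $A$. The minimax risk for an estimand $L$ is $M(L)=\inf_{\hat L}\sup_{G,P'}\mathbb E|\hat L-L(G)|$. Put

$$\varepsilon=\max(n^{-1/2},\eta),\qquad s=\sqrt{2\log(1/\varepsilon)},$$

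so that $s=\sqrt{\log n}$ when there is no $p$-hacking. All rates hold for sufficiently small $\varepsilon$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the fixed parameters, but not on $n$ or $\eta$.

**Replication rate.** Fix $c'\in\mathbb R$ and $\lambda\ge0$, and define

$$R(G)=\mathbb P\big(SZ'>c'+\lambda(SZ-c)\ \big|\ Z\in A\big).\tag{1}$$

Taking $\lambda=0$ and $c'=c$ gives the rate of significant replications in the original direction. Taking $\lambda=\gamma$ and $c'=\gamma c$ gives the fraction of effect estimates that do not decline.

**Theorem 1.** *Let $t=\sigma^2(c+\gamma c')$.*

*(a) Under two-sided selection,*
$$M(R)\asymp\varepsilon^{\sigma^2}s^{-3}\big(|\cos ts|+s^{-1}\big).$$

*(b) The equation*
$$v+\cot v=\pi\sigma^2/2\tag{2}$$
*has a unique solution $v_*=a+ib$ with $0<a<\pi/2$ and $b>0$. Let $\alpha=a/\pi$ and $\beta=\operatorname{Re}\tan v_*$. Then $\alpha<\sigma^2/2$, and under directional selection*
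$$M(R)\asymp\varepsilon^{2\alpha}s^{-3}e^{-\beta(t-c)s}.$$

*In both cases there is a 95% confidence interval, valid in finite samples for all $G$ and $P'$, whose length has the stated order. No valid interval has worst-case expected length of smaller order.*

For example, take $\gamma=1$, $\eta=0$ and the usual significance criterion. Then $t=c$, and the risk under directional selection is of order $n^{-\alpha}(\log n)^{-3/2}$ with $\alpha\approx0.178$.

**Predictive power.** Fix $z>c$ and let $R_z(G)=\mathbb P(SZ'>c\mid SZ=z)$. Let $L_0(G)$ be the density of $SZ$ at $z$, given $Z\in A$. For this estimand we also require $L_0(G)\ge\delta'$, where $\delta'>0$ is such that some $G$ meets both constraints strictly.

**Theorem 2.** *Let $t=\sigma^2(z+\gamma c)$. Under two-sided and directional selection, respectively,*
$$M(R_z)\asymp\varepsilon^{\sigma^2}s^{-2}\big(|\sin ts|+s^{-1}\big)\qquad\text{and}\qquad M(R_z)\asymp\varepsilon^{2\alpha}s^{-2}e^{-\beta(t-c)s}.$$

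**File drawer.** Here the estimand is $p(G)$ itself.

**Theorem 3.** *Under two-sided selection, $M(p)\asymp\varepsilon\,e^{cs}s^{-1/2}$. Under directional selection, $M(p)\ge(1-\delta)/2$ for every $n$.*

### 1.4 Related work

Our selection model follows Hung and Fithian (2020) and Andrews and Kasy (2019). The replication and discovery rates are the targets of $z$-curve, and predictive power was studied by van Zwet and Goodman (2022).

The closest statistical work falls into two groups. Chen et al. (2025) proved identification under two-sided truncation, extended the confidence intervals of Ignatiadis and Wager (2022) to that setting, and showed that bootstrap intervals can undercover. Faridani (2024) estimated average power at counterfactual sample sizes at a polynomial rate, and Vu and Faridani (2026) gave a nonparametric estimator of predictive power. Both of these correct for a parametric selection function, and need nonsignificant results to be published with positive probability. To our knowledge, minimax rates were not known for any of the three questions when only significant results are used.

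Without selection the problem is one of Gaussian deconvolution. The exponent $\sigma^2/2$ is then of a familiar type (see Butucea and Comte, 2009; Pensky, 2017), and we do not claim it as new. Our contribution is to determine the effect of truncation.

The reduction in Section 2.1 follows Donoho and Liu (1991), Juditsky and Nemirovski (2009), and especially Polyanskiy and Wu (2019), who also used complex analysis to evaluate the resulting extremal problems. The treatment of contamination follows Chen, Gao and Ren (2018). The factorization in Section 2.3 is the device behind linear prediction theory (Wiener, 1949). Power laws for other analytic continuation problems appear in Grabovsky and Hovsepyan (2018) and Batenkov, Demanet and Mhaskar (2019).

### 1.5 Outline

Section 2 constructs the procedures and proves the three theorems. Section 3 draws consequences for replication projects, and Section 4 discusses limitations.

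## 2 Methodology

We write $\hat u(\xi)=\int u(x)e^{-i\xi x}dx$. For $\nu\in L^1(\mathbb R)$, let $f=\nu*\varphi$ and $f_A=f1_A$, and let $F$ be the Fourier transform of the hidden part $f-f_A$. Define

$$\|\nu\|_\varepsilon=\|\nu\|_1+\varepsilon^{-1}\|f_A\|_1 .$$

For real $\xi$ we have

$$F(\xi)=e^{-\xi^2/2}\hat\nu(\xi)-\hat f_A(\xi),\qquad |F(\xi)|\le\max(e^{-\xi^2/2},\varepsilon)\,\|\nu\|_\varepsilon.\tag{3}$$

We use van der Corput's lemma in the following form (Stein, 1993, Chapter VIII, §1.2). If $\phi$ is real and smooth with $|\phi''|\ge\mu>0$ on an interval $I$, and $u$ is absolutely continuous, then

$$\Big|\int_Ie^{i\phi}u\Big|\le8\mu^{-1/2}\Big(\sup_I|u|+\int_I|u'|\Big).\tag{4}$$

### 2.1 From the selection model to an extremal problem

Consider an estimand $L(G)=\int k\,dG/p(G)$, with $k$ bounded and continuous.

**Lemma 1.** *Suppose $|\int k\nu|\le B\|\nu\|_\varepsilon$ for all real $\nu\in L^1$. Then there is a function $g$ on $A$ with*

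$$|g|\le B/\varepsilon,\qquad\sup_\theta\Big|k(\theta)-\int_Ag(x)\varphi(x-\theta)\,dx\Big|\le B.\tag{5}$$

*The estimator $\hat L=n^{-1}\sum_i g(X_i)$ has risk at most $(\delta^{-1}+3)B$, and $\hat L\pm(\delta^{-1}+5)B$ is a 95% confidence interval.*

*Proof.* The map $\nu\mapsto(\nu,f_A/\varepsilon)$ is an isometry from $\|\cdot\|_\varepsilon$ into $L^1(\mathbb R)\oplus_1L^1(A)$. By the Hahn–Banach theorem there are functions $g_0$ and $g_1$, both bounded by $B$, such that $\int k\nu=\int g_0\nu+\varepsilon^{-1}\int_Ag_1f$ for all $\nu$. Then $g=g_1/\varepsilon$ satisfies (5), first for almost every $\theta$, and then for every $\theta$ by continuity.

The bias of $\hat L$ is at most $B/\delta+2\eta B/\varepsilon\le(\delta^{-1}+2)B$. Its standard deviation is at most $B/(\varepsilon\sqrt n)\le B$. By Hoeffding's inequality, $\mathbb P(|\hat L-\mathbb E\hat L|>3B)\le2e^{-9/2}<0.05$. ∎

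**Remark.** Minimizing $B$ subject to (5) is a linear program, and any feasible pair $(g,B)$ gives a valid interval. Because (5) holds for each $\theta$, the two-sided interval with $\delta=2\Phi(-c)$ also applies when the published effects $\theta_i$ are fixed, as in Hung and Fithian (2020). It then covers the average of $k(\theta_i)/\mathbb P_{\theta_i}(Z\in A)$.

For lower bounds, let $\ell\ge1$ and set $\|U\|_{(\ell)}^2=\ell\int|U|^2+\ell^{-1}\int|U'|^2$.

**Lemma 2.** *Let $\nu$ be a complex function, depending on $\varepsilon$, with $\|\hat\nu\|_{(\ell)}\lesssim1$. Suppose $\nu*\varphi$ agrees on $A$ with a function $u$ satisfying $\|\hat u\|_{(\ell)}\lesssim\varepsilon$, and that $|\int k\nu|/\varepsilon\to\infty$. Then $M(L)\gtrsim|\int k\nu|$. The same bound holds for the worst-case expected length of any 95% confidence interval.*

*Proof.* Let $q$ be the centered Cauchy density of scale $\ell$. By Plancherel's identity and the Cauchy–Schwarz inequality, $\|\hat u\|_{(\ell)}^2=2\int|u|^2/q\ge2\|u\|_1^2$, and likewise for $\nu$. After taking a real or imaginary part and multiplying by a constant, we may assume that $\nu$ is real and

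$$\|\nu\|_1\le1,\qquad\int_Af^2/q\le\varepsilon^2,\qquad\|f_A\|_1\le\varepsilon.$$

Fix any $G_0$ with $p(G_0)>\delta$, and consider the positive measures

$$G_\pm=G_0+\kappa\,(q+|\nu|\pm\nu).$$

Their masses lie in $[1,1+3\kappa]$. Normalizing them changes neither $P_{G_\pm}$ nor $L(G_\pm)$, and for small $\kappa$ the normalized measures satisfy $p\ge\delta$.

Let $m_\pm=G_\pm*\varphi$. Since $\ell\ge1$, we have $q*\varphi\gtrsim q$. Thus $m_\pm\gtrsim\kappa q$ and $m_+-m_-=2\kappa f$, which gives

$$\int_A(\sqrt{m_+}-\sqrt{m_-})^2\lesssim\kappa\varepsilon^2.$$

The masses $\int_Am_\pm$ are at least $\delta$. For a small fixed $\kappa$, the Hellinger distance between $P_{G_+}$ and $P_{G_-}$ is therefore at most $\varepsilon/2$, and so is their total variation distance.

If $\varepsilon=n^{-1/2}$, take $P'=P_{G_\pm}$. The two samples are then within $1/2$ in total variation. If $\varepsilon=\eta$, the measure $(1-\eta)\max(P_{G_+},P_{G_-})$ has mass at most one, so the two choices of $P'$ can be made to give identical sampling distributions.

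Finally, $|\int_A(m_+-m_-)|\le2\kappa\varepsilon$, so

$$|L(G_+)-L(G_-)|\ge\frac{2\kappa}{1+3\kappa}\Big|\int k\nu\Big|-O(\varepsilon).$$

Le Cam's two-point bound gives the claim for the risk. A valid 95% interval contains both values with probability at least $0.4$ under $G_+$, which gives the claim for its length. ∎

**Pooling the two studies.** Put $T=\sigma^2(Z+\gamma Z')$ and $N=\sigma(\gamma Z-Z')$. Given $\theta$, these are independent, with $T\sim N(\theta,\sigma^2)$ and $N\sim N(0,1)$. Moreover, $Z=T+\gamma\sigma N$ and $Z'=\gamma T-\sigma N$.

Let $w$ vanish on $(-\infty,0)$ and be smooth on $[0,\infty)$, with derivatives that decay at a Gaussian rate. Put $h(\theta)=\mathbb E_\theta\,w(T-t)$, and consider the estimand

$$\frac{\int h\,dG}{p(G)}\quad\text{(directional)},\qquad\frac{\int\{h(\theta)+h(-\theta)\}\,dG(\theta)}{p(G)}\quad\text{(two-sided)}.$$

We say it has *offset* $t$. It has *order* $j=1$ if $w(0)\ne0$, and order $j=2$ if $w(0)=0\ne w'(0)$.

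The replication rate has order 2 and offset $t=\sigma^2(c+\gamma c')$. To see this, write $u=T-t$ and $N_0=\sigma(\gamma c-c')$. The event $\{Z>c,\ Z'>c'+\lambda(Z-c)\}$ is

$$-\frac u{\gamma\sigma}<N-N_0<\lambda'u,\qquad\text{where }\lambda'=\frac{\gamma-\lambda}{\sigma(1+\lambda\gamma)}.$$

Since $\lambda'+1/(\gamma\sigma)=1/\{\gamma\sigma^3(1+\lambda\gamma)\}>0$, this requires $u>0$. Hence $w(u)=\Phi(N_0+\lambda'u)-\Phi(N_0-u/(\gamma\sigma))$ for $u\ge0$, with $w(0)=0<w'(0)$.

For any estimand of order $j$, let $w_\infty=\lim_{u\to\infty}w(u)$ and $k_1(\theta)=h(\theta)-w_\infty\Phi(\theta-c)$. Up to the additive constant $w_\infty$, the estimand is $\int k\,dG/p(G)$. Here $k=k_1$ in the directional case, and $k(\theta)=k_1(\theta)+k_1(-\theta)$ in the two-sided case.

The function $k_1$ has Gaussian tails, so $K(\zeta)=\int k_1(\theta)e^{i\zeta\theta}d\theta$ is entire. Integrating by parts gives

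$$K(\zeta)=e^{-\sigma^2\zeta^2/2+it\zeta}\,W(\zeta)-\frac{iw_\infty}\zeta e^{-\zeta^2/2+ic\zeta},\qquad W(\zeta)=\frac i\zeta\Big(w(0)+\int_0^\infty w'(u)e^{i\zeta u}du\Big).\tag{6}$$

Integrating by parts again, for $\operatorname{Im}\zeta\ge0$ and $|\zeta|\ge1$,

$$W(\zeta)=w_0\,(i/\zeta)^j\{1+O(1/|\zeta|)\},\qquad w_0=w^{(j-1)}(0)\ne0.\tag{7}$$

In particular, $|K(\xi)|\lesssim e^{-\sigma^2\xi^2/2}$ on the real line.

### 2.2 Replication rate under two-sided selection

**Proposition 3.** *Let $L$ have order $j$ and offset $t$, with $t\ne0$ if $j=1$. Put $\chi(\xi)=\cos(t\xi+j\pi/2)$. Under two-sided selection,*
$$M(L)\asymp\varepsilon^{\sigma^2}s^{-j-1}\big(|\chi(s)|+s^{-1}\big).$$

*Proof.* We have $2\pi\int k\nu=\int K_2\hat\nu$, where $K_2(\xi)=K(\xi)+K(-\xi)$ is even. By (6) and (7),

$$K_2(\xi)=2w_0\,\xi^{-j}e^{-\sigma^2\xi^2/2}\{\chi(\xi)+O(1/\xi)\},\qquad\xi\ge1.\tag{8}$$

*Upper bound.* Let $\|\nu\|_\varepsilon=1$. The hidden part of $f$ is supported on $[-c,c]$, so $F$ is entire with $|F(\zeta)|\le e^{c|\operatorname{Im}\zeta|}$.

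Slit the plane along the real rays $|\xi|\ge s$. On the slit plane, the principal square root satisfies

$$2\big(\operatorname{Re}\sqrt{s^2-\zeta^2}\big)^2=|s^2-\zeta^2|+\operatorname{Re}(s^2-\zeta^2)\ge2(\operatorname{Im}\zeta)^2.$$

Thus $F(\zeta)e^{-c\sqrt{s^2-\zeta^2}}$ is bounded and analytic there. By (3), its modulus on the slits is at most $\varepsilon$. The Phragmén–Lindelöf principle extends this bound to the whole domain.

For $|\xi|\le s$, write $u=s^2-\xi^2$. We have shown that $|F(\xi)|\le\varepsilon e^{c\sqrt u}$, so (3) gives $|\hat\nu(\xi)|\le2e^{-u/2+c\sqrt u}$. Hence

$$e^{-\sigma^2\xi^2/2}|\hat\nu(\xi)|\le2\varepsilon^{\sigma^2}e^{-\rho u/2+c\sqrt u}\lesssim\varepsilon^{\sigma^2}e^{-\rho u/4}.$$

For $|\xi|\ge s$ we use $|\hat\nu|\le1$. Together these give, for some $c_1>0$ and all real $\xi$,

$$e^{-\sigma^2\xi^2/2}|\hat\nu(\xi)|\lesssim\varepsilon^{\sigma^2}e^{-c_1s\,\left||\xi|-s\right|}.$$

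The range $|\xi|\le s/2$ therefore contributes negligibly to $\int K_2\hat\nu$. For $\xi\ge s/2$, (8) gives

$$e^{\sigma^2\xi^2/2}|K_2(\xi)|\lesssim s^{-j}\big(|\chi(s)|+|\xi-s|+s^{-1}\big).$$

Integrating and applying Lemma 1 proves the upper bound.

*Lower bound.* Let $\omega\ge0$ be a nonzero smooth function supported on $[0,1]$. Take $\hat\nu(\xi)=\omega(s(\xi-\xi_0))$, where $s\le\xi_0\le s+O(1/s)$. Then $\|\hat\nu\|_{(s)}\lesssim1$ and $\|\hat f\|_{(s)}\lesssim\varepsilon$.

On the support of $\hat\nu$, the expression in braces in (8) is within $C_1/s$ of $\chi(\xi_0)$, for a constant $C_1$ not depending on $\xi_0$. Whenever $|\chi(\xi_0)|\ge2C_1/s$, we therefore have

$$\Big|\int k\nu\Big|\gtrsim\varepsilon^{\sigma^2}s^{-j-1}|\chi(\xi_0)|.$$

If $|\chi(s)|\ge2C_1/s$, take $\xi_0=s$. Otherwise $t\ne0$ and $|\chi'|\ge|t|/2$ near $s$, so $\xi_0=s+8C_1/(|t|s)$ satisfies $|\chi(\xi_0)|\ge2C_1/s$. In either case Lemma 2 gives the lower bound. ∎

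The case $j=2$ is Theorem 1(a).

**Remark.** This perturbation is small on the whole line. When $\eta=0$, the lower bound thus persists even if we are also given $n$ draws of $Z$ with no selection at all. With unselected data, the bound $|\hat\nu(\xi)|\le\min(1,\varepsilon e^{\xi^2/2})$ likewise gives error $O(\varepsilon^{\sigma^2})$ for the directional estimand. The slower rate below is due entirely to selection.

### 2.3 Replication rate under directional selection

Translate $\theta$ and $Z$ by $-c$, so that $A=(0,\infty)$. In (6) this replaces $c$ by $0$ and $t$ by $\tau=t-c$. The hidden part of $f$ now lies on the negative half-line, so $F$ is bounded and analytic in the upper half-plane $\mathbb H$, and continuous up to the boundary.

**Factoring the bound on the hidden part.** We first construct an analytic function whose modulus on the real line is the bound in (3). For $y\in\mathbb H$, define

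$$\Lambda(y)=\frac1{\pi i}\log\frac{y-1}{y+1},\qquad Q(y)=\frac12+\frac{y^2-1}2\Lambda(y)-\frac{iy}\pi,\qquad D(\zeta)=e^{-s^2Q(\zeta/s)},$$

using the principal logarithm. The function $Q$ extends continuously to the real line, and $Q(y)=1/2+O(1/|y|)$ at infinity.

On the real line, $\operatorname{Re}\Lambda$ is the indicator of $(-1,1)$, so $\operatorname{Re}Q(y)=\min(y^2,1)/2$. Hence $|D(\xi)|=\max(e^{-\xi^2/2},\varepsilon)$. Since $1/D$ is bounded, (3) and the Phragmén–Lindelöf principle give

$$|F(\zeta)|\le|D(\zeta)|\,\|\nu\|_\varepsilon,\qquad\zeta\in\mathbb H.\tag{9}$$

Let $\psi=\operatorname{Im}Q$ on the real line. From $Q'=y\Lambda-2i/\pi$, we see that $\psi'$ has logarithmic singularities at $\pm1$ and is $O(y^{-2})$ at infinity. Also,

$$\psi''(y)=\frac1\pi\log\Big|\frac{1+y}{1-y}\Big|+\frac{2y}{\pi(1-y^2)}.$$

This odd function is at least $4y/\pi$ on $(0,1)$. On $(1,\infty)$ it equals $-\frac2\pi\sum_{m\ge1}\frac{2m}{2m+1}y^{-2m-1}$. Therefore

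$$|\psi''(y)|\gtrsim\min(|y|,|y|^{-3}).\tag{10}$$

Away from the real line, (9) can be improved by a factor of $s$.

**Lemma 4.** *Uniformly for $y_0$ in a compact subset of $\mathbb H$, we have $|F(sy_0)|\lesssim s^{-1}|D(sy_0)|\,\|\nu\|_\varepsilon$.*

*Proof.* Cauchy's formula gives

$$\frac{F(sy_0)}{D(sy_0)}\,\frac{y_0}{(y_0+i)^2}=\frac1{2\pi i}\int_{\mathbb R}\frac{F(sy)}{D(sy)}\,m(y)\,dy,\qquad m(y)=\frac y{(y+i)^2(y-y_0)}.$$

By (3), for real $y$,

$$\frac{F(sy)}{D(sy)}=e^{is^2\psi(y)}\big\{a_1(y)\hat\nu(sy)-a_2(y)\,\varepsilon^{-1}\hat f_A(sy)\big\}.$$

Here $a_1=e^{-s^2y^2/2}/|D(sy)|$ and $a_2=\varepsilon/|D(sy)|$ take values in $[0,1]$ and are monotone on each half-line. By Fubini's theorem, it suffices to show, for $l=1,2$ and uniformly in $x\in\mathbb R$, that

$$\Big|\int e^{is^2\psi(y)-isxy}a_l(y)m(y)\,dy\Big|\lesssim s^{-1}.$$

Split the line into the intervals $\pm(2^r,2^{r+1})$, $r\in\mathbb Z$. On each, the supremum and variation of $a_lm$ are $O(\min(2^r,2^{-2r}))$. By (10), the second derivative of the phase has modulus $\gtrsim s^2\min(2^r,2^{-3r})$. By (4), the interval contributes $O(s^{-1}2^{-|r|/2})$, which is summable. ∎

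**Locating the exponent.** The rate will be determined by the saddle points of

$$\Psi(y)=Q(y)-\rho y^2/2.$$

The substitution $y=i\tan v$ maps the strip $0<\operatorname{Re}v<\pi/2$ onto $\mathbb H$, and gives $\Lambda=1-2v/\pi$. With $v_0=\pi\sigma^2/2$, direct calculation yields

$$\pi\Psi=v+\tan^2v\,(v+\cot v-v_0),\qquad\pi\frac{d\Psi}{dv}=2\sec^2v\,\tan v\,(v+\cot v-v_0).\tag{11}$$

**Lemma 5.** *Equation (2) has a unique solution $a+ib$ with $0<a<\pi/2$ and $b>0$, and $a<v_0$. Let $\Gamma$ be the circular arc $\{i\tan v:\operatorname{Re}v=a\}$, oriented from $-1$ to $1$, and let $y_\pm=i\tan(a\mp ib)$. Then $\Psi'(y_\pm)=0$, $\operatorname{Re}\Psi(y_\pm)=\alpha$ and $\operatorname{Im}y_\pm=\beta$. Moreover,*

$$\operatorname{Re}\Psi(y)-\alpha\gtrsim d(y)^2\quad\text{on }\Gamma,\qquad\text{where }d(y)=\min_\pm|y-y_\pm|.\tag{12}$$

*Proof.* We have $\cot(a+ib)=(\sin2a-i\sinh2b)/(\cosh2b-\cos2a)$. For $b>0$, equation (2) is therefore equivalent to the pair

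$$\cos2a=\cosh2b-\frac{\sinh2b}b,\qquad a+\frac{b\sin2a}{\sinh2b}=v_0.\tag{13}$$

The right side of the first equation is $-1+\sum_{m\ge1}(2m-1)(2b)^{2m}/(2m+1)!$. So that equation defines a smooth function $b(a)>0$ on $(0,\pi/2)$.

Along the curve $v=a+ib(a)$, the quantity $v+\cot v$ is real and equals the left side of the second equation. It tends to $0$ and $\pi/2$ at the two ends. Its derivative in $a$ is $-\cot^2v\,(1+ib'(a))$, which never vanishes. It thus takes the value $v_0$ exactly once, and (13) shows that $\Delta=v_0-a>0$.

The conjugate $a-ib$ also solves (2). The claims about $y_\pm$ now follow from (11).

To prove (12), put $v=a+ix/2$, so that $\tan v=(\sin2a+i\sinh x)/(\cos2a+\cosh x)$. Then (11) gives

$$\pi\operatorname{Re}\Psi-a=\frac{J(x)}{(\cos2a+\cosh x)^2},$$

where

$$J(x)=\sin2a\,(\cos2a+\cosh x-x\sinh x)+\Delta\,(\sinh^2x-\sin^22a).$$

The function $J$ is even, $J(2b)=0$, and

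$$J'(x)=\cosh x\,(2\Delta\sinh x-x\sin2a).$$

By (13), $J'(2b)=0$. Since $\sinh(x)/x$ has positive derivative for $x>0$, the function $J$ decreases on $(0,2b)$, increases on $(2b,\infty)$, and has $J''(2b)>0$. Hence $\operatorname{Re}\Psi-\alpha$ is positive on $\Gamma$ apart from nondegenerate zeros at $y_\pm$. At the endpoints $\pm1$ it equals $\Delta/\pi>0$. Compactness gives (12). ∎

**Matching upper and lower bounds.** Let $H(\zeta)=e^{\zeta^2/2}K(\zeta)$, an entire function. Suppose $E$ is analytic in $\mathbb H$, continuous up to the boundary, and satisfies $|E|\lesssim|D|$. We claim that

$$\int_{-s}^sHE\,d\xi=I(E)+O(\varepsilon\log s),\qquad I(E)=s\int_\Gamma W(sy)\,\frac{E(sy)}{D(sy)}\,e^{-s^2\Psi(y)+i\tau sy}\,dy.\tag{14}$$

Move the contour to $s\Gamma$ and apply (6). The first term of (6) gives $I(E)$, and the second gives $-iw_\infty\int_{s\Gamma}E(\zeta)\,d\zeta/\zeta$. For this last integral, move the contour to the real segments $s\le|\xi|\le s^3$, joined by the upper semicircle of radius $s^3$. There $|D|\lesssim\varepsilon$, so the integral is $O(\varepsilon\log s)$, which proves (14).

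By Lemma 5, on $\Gamma$ we have, for some $c_2>0$,

$$\big|e^{-s^2\Psi(y)+i\tau sy}\big|\lesssim\varepsilon^{2\alpha}e^{-\beta\tau s}\,e^{-c_2s^2d(y)^2}.\tag{15}$$

**Proposition 6.** *Let $L$ have order $j$ and offset $t$. Under directional selection,*
$$M(L)\asymp\varepsilon^{2\alpha}s^{-j-1}e^{-\beta(t-c)s}.$$

*Proof.* Since $2\alpha<\sigma^2<1$, terms of order $\varepsilon^{\sigma^2}$ or $\varepsilon\log s$ are negligible.

*Upper bound.* Let $\|\nu\|_\varepsilon=1$. By (3),

$$2\pi\int k\nu=\int_{|\xi|>s}K\hat\nu+\int_{-s}^sH\hat f_A+\int_{-s}^sHF.$$

The first two terms are $O(\varepsilon^{\sigma^2})$, because $|K(\xi)|\lesssim e^{-\sigma^2\xi^2/2}$, $|\hat\nu|\le1$ and $|\hat f_A|\le\varepsilon$. By (9) and (14), the third is $I(F)+O(\varepsilon\log s)$.

Use Lemma 4 near $y_\pm$ and (9) elsewhere to get $|F(sy)/D(sy)|\lesssim s^{-1}+d(y)$ on $\Gamma$. Also $|W(sy)|\lesssim s^{-j}$ on $\Gamma$, by (7). Thus (15) gives

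$$|I(F)|\lesssim\varepsilon^{2\alpha}e^{-\beta\tau s}s^{1-j}\int_\Gamma\{s^{-1}+d(y)\}e^{-c_2s^2d(y)^2}|dy|\lesssim\varepsilon^{2\alpha}e^{-\beta\tau s}s^{-j-1}.$$

Lemma 1 completes the upper bound.

*Lower bound.* Define

$$U(y)=\frac{(1-y^2)(y-y_-)}{(y+i)^5},\qquad E(\zeta)=s^{-1}D(\zeta)U(\zeta/s),\qquad\hat\nu(\xi)=e^{\xi^2/2}E(\xi)1_{\{|\xi|\le s\}},$$

and let $E_1=E1_{\{|\xi|>s\}}$ on the real line. With $y=\xi/s$, the functions $\hat\nu$ and $E_1/\varepsilon$ are the restrictions of

$$s^{-1}e^{-is^2\psi(y)}U(y)$$

to $|y|\le1$ and $|y|>1$, respectively. Both are continuous, because $U(\pm1)=0$. Since $U$, $U'$ and $\psi'U$ are square integrable, we get $\|\hat\nu\|_{(s)}\lesssim1$ and $\|E_1\|_{(s)}\lesssim\varepsilon$.

The function $E$ is analytic in $\mathbb H$ and is $O(|\zeta|^{-2})$ at infinity, so its inverse Fourier transform vanishes on $A=(0,\infty)$. As $\hat f=E-E_1$, the function $f$ agrees on $A$ with the inverse transform of $-E_1$. The norm conditions of Lemma 2 therefore hold with $\ell=s$.

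By (14), $2\pi\int k\nu=I(E)+O(\varepsilon\log s)$, where

$$I(E)=\int_\Gamma W(sy)U(y)e^{-s^2\Psi(y)+i\tau sy}\,dy.$$

Since $U(y_-)=0$, (15) shows that the part of $\Gamma$ outside a fixed neighborhood of $y_+$ contributes $O(\varepsilon^{2\alpha}e^{-\beta\tau s}s^{-j-2})$.

Near $y_+$, parametrize $\Gamma$ by arc length $x/s$. Let $e$ be the unit tangent at $y_+$, and put $\mu=e^2\Psi''(y_+)$. By (12), $\operatorname{Re}\mu>0$. By (7), (15) and dominated convergence,

$$s^{j+1}\exp\{s^2\Psi(y_+)-i\tau sy_+\}\,I(E)\ \longrightarrow\ w_0\,(i/y_+)^j\,U(y_+)\,e\int_{\mathbb R}\exp(-\mu x^2/2+i\tau ex)\,dx.$$

The Gaussian integral is nonzero, and $U(y_+)\ne0$ because $y_+\ne y_-$. Hence $|\int k\nu|\asymp\varepsilon^{2\alpha}e^{-\beta\tau s}s^{-j-1}$, and Lemma 2 completes the proof. ∎

The case $j=2$, together with Lemma 5, is Theorem 1(b). The claims about confidence intervals in Theorem 1 follow from Lemmas 1 and 2.

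### 2.4 Predictive power

*Proof of Theorem 2.* Write $R_z=L/L_0$, where $L$ is the estimand built from $h(\theta)=\varphi(z-\theta)\Phi(\gamma\theta-c)$.

Given $Z=z$, the event $Z'>c$ is the event $T>t$, with $t=\sigma^2(z+\gamma c)>0$. Also $Z\mid T\sim N(T,\gamma^2\sigma^2)$. Thus $L$ has order 1 and offset $t$, with

$$w(u)=(\gamma\sigma)^{-1}\varphi\big((z-t-u)/(\gamma\sigma)\big),\qquad u\ge0.$$

Propositions 3 and 6 give the stated rates for $L$. Their lower bounds respect the constraint $L_0\ge\delta'$ if, in Lemma 2, we take $G_0$ to meet both constraints strictly and take $\kappa$ small.

The denominator can be estimated faster. Fix an integer $m$ with $m/(m+1)>\sigma^2$, and a bounded kernel on $[0,1]$ that reproduces the value at $0$ of every polynomial of degree below $m$. If $\|\nu\|_\varepsilon=1$, then $\|f^{(m)}\|_\infty\lesssim1$. Applying the kernel on $[z,z+x]\subset A$, with $x=\varepsilon^{1/(m+1)}$, gives

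$$|f(z)|\lesssim\varepsilon/x+x^m\lesssim\varepsilon^{m/(m+1)}.$$

In the two-sided case the same bound holds at $-z$. By Lemma 1, there is an estimator $\hat L_0$ whose risk is negligible compared with that for $L$.

Now $\hat L/\max(\hat L_0,\delta')$ estimates $R_z$ at the rate for $L$. Conversely, any estimator $\hat R_z\in[0,1]$ gives an estimator of $L$, with

$$|\hat R_z\hat L_0-L|\le|\hat L_0-L_0|+\delta^{-1}|\hat R_z-R_z|.$$

The two minimax risks therefore have the same order. ∎

### 2.5 File drawer

*Proof of Theorem 3.* Under directional selection, compare a point mass at a large $\theta_0$ with the distribution that keeps mass $\delta/\Phi(\theta_0-c)$ at $\theta_0$ and puts the rest at $\theta_1$. As $\theta_1\to-\infty$, the two published distributions merge in total variation, while the values of $p$ tend to $\Phi(\theta_0-c)$ and $\delta$. Letting $\theta_0\to\infty$ gives $M(p)\ge(1-\delta)/2$.

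Under two-sided selection, $p$ lies in $[\delta,1]$, so it is equivalent to estimate $1/p$. This is the case $k=1$ of Section 2.1.

*Upper bound.* Let $\|\nu\|_\varepsilon=1$, so that $\int\nu=F(0)+O(\varepsilon)$. Put $r(y)=\sqrt{1-y^2}$ on the plane slit along the real rays $|y|\ge1$. As in the proof of Proposition 3,

$$V_0(y)=\frac{F(sy)e^{-cs\,r(y)}}{1+r(y)}$$

is analytic there and is $O(1/|y|)$ at infinity. Cauchy's formula expresses $V_0(0)=F(0)e^{-cs}/2$ as an integral of $V_0(y)/(2\pi iy)$ along the four banks of the slits, where $r=\pm i\sqrt{y^2-1}$.

On the banks, (3) reads

$$F(sy)=\varepsilon\big\{e^{-s^2(y^2-1)/2}\hat\nu(sy)-\varepsilon^{-1}\hat f_A(sy)\big\}.$$

As in Lemma 4, this leaves oscillatory integrals with phase $\pm cs\sqrt{y^2-1}-sxy$. The second derivative of the phase has modulus at least $cs|y|^{-3}$. On $2^m<|y|<2^{m+1}$, for $m\ge0$, the amplitudes have supremum and variation $O(2^{-2m})$. Summing (4) over $m$ gives $|V_0(0)|\lesssim\varepsilon s^{-1/2}$, and Lemma 1 applies.

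*Lower bound.* Put $\tilde r^2=y^2-1$, and define

$$V(y)=\cos\big((cs-4)\tilde r\big)\frac{\sin^4\tilde r}{\tilde r^2},\qquad E(\xi)=\varepsilon s^{-1/2}V(\xi/s),\qquad\hat\nu=e^{\xi^2/2}E1_{\{|\xi|\le s\}}.$$

Since $V$ is even in $\tilde r$, it is entire in $y$, and it vanishes at $y=\pm1$. The function $E$ is square integrable and has exponential type at most $c$. By the Paley–Wiener theorem, its inverse transform vanishes on $A$. So $f$ agrees on $A$ with the inverse transform of $-E_1$, where $E_1=E1_{\{|\xi|>s\}}$.

For $|y|\ge1$ we have $|V|\lesssim y^{-2}$ and $|V'|\lesssim sy^{-2}$, which gives $\|E_1\|_{(1)}\lesssim\varepsilon$.

For $|y|\le1$, put $u=s^2(1-y^2)$. Then $|V|\lesssim us^{-2}e^{c\sqrt u}$ and $|V'|\lesssim se^{c\sqrt u}$. Since $\hat\nu=s^{-1/2}e^{-u/2}V$, it follows that $|\hat\nu|+|\hat\nu'|\lesssim s^{-1/2}$ on $[-s,s]$. Hence $\|\hat\nu\|_{(1)}\lesssim1$.

Finally,

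$$\Big|\int\nu\Big|=|E(0)|=\varepsilon s^{-1/2}\cosh(cs-4)\sinh^4(1)\asymp\varepsilon s^{-1/2}e^{cs}.$$

Lemma 2 with $\ell=1$ completes the proof. ∎

## 3 Consequences for replication projects

### 3.1 Replication rate

Replicating $m$ randomly chosen findings estimates the replication rate with standard error of order $m^{-1/2}$. For replications of the same size, Theorem 1 says that $n$ published findings are worth $n^{1/2+o(1)}$ actual replications under two-sided selection, and $n^{2\alpha+o(1)}$ under directional selection, with $2\alpha\approx0.356$. Ignoring logarithms, halving the error takes about 16 or 49 times as many published findings, respectively.

In particular, an interval that shrinks like $n^{-1/2}$ cannot be valid for all effect distributions. Since $G_0$ is arbitrary in Lemma 2, it cannot even be valid throughout a small total variation neighborhood of a given $G_0$ with $p(G_0)>\delta$.

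The forecast also amplifies $p$-hacking. A fraction $\eta$ of $p$-hacked findings changes the actual replication rate of a literature by at most $\eta$. Yet for $\gamma=1$ it causes a forecasting error of order $\eta^{1/2}$ or $\eta^{2\alpha}$, up to logarithms, however large $n$ is.

The remaining RP:P metric asks whether the replication's confidence interval contains the original estimate. It is the difference of two rates of the form (1), with $\lambda=\gamma$ and $c'=\gamma c\mp1.96$, so the upper bounds of Theorem 1 apply to it. Under directional selection the two rates differ by an unbounded factor, and the slower one is therefore the minimax rate for this metric.

### 3.2 File drawer

Under two-sided selection and with $\eta=0$, Theorem 3 gives the rate $n^{-1/2}e^{c\sqrt{\log n}}(\log n)^{-1/4}$. Its exponent is the parametric one, but the correction is large. For $c=1.96$, the factor $n^{-1/2}e^{c\sqrt{\log n}}$ exceeds one until $n$ is about 4.7 million. We have not evaluated the constants, so this figure is only indicative. Under directional selection, no amount of published data gives a uniformly consistent estimate.

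## 4 Discussion

### 4.1 Importance of the direction of selection

Two-sided and directional selection are often treated as minor variants of one model. For forecasting they behave differently. A bounded gap in the data can conceal only those features of $G$ that Gaussian noise has nearly erased already. A missing half-line can conceal much more, and the perturbation in Proposition 6 is built to leave almost all of its trace there.

Recording the significant results that contradict their authors' hypotheses is thus of real statistical value. If these are reported as readily as the others, the full exponent is recovered without any nonsignificant results.

### 4.2 Future work

Our rates are worst-case and asymptotic. The linear program (5) gives finite-sample intervals, and it would be useful to compute them for existing databases. We have also taken $\gamma$ to be fixed, whereas RP:P chose replication sample sizes from the original estimates. In the directional model, the upper bounds use $p(G)\ge\delta$, and we do not know the exponent without this condition.

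Finally, all of these forecasts concern exact replications. Whether true effects shift or decline, the other two questions of Hung and Fithian (2020), cannot be learned from original $z$-scores at all. How best to combine a large published record with a few actual replications remains open.
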